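\documentclass[a4paper,amsfonts,amssymb,amsmath,reprint,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Do all observers agree on nonlinear stability?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a causal theory has no growing Fourier modes in one inertial frame, it has none in any frame. This statement concerns the linearised equations. It does not guarantee that a small disturbance stays small, or even that it exists for all times. We prove its nonlinear counterpart. Consider a homogeneous equilibrium of a causal, locally well-posed quasilinear system. Suppose that, for one observer, small initial data generate global solutions whose Sobolev norm is bounded and square-integrable in time, with bounds proportional to the data. We show that the same then holds for every observer, in the same function spaces, and that a decay law $t^{-\beta}$ with $\beta>1/2$ is inherited with the same exponent. We assume neither compact support, nor an entropy current, nor a spectral gap. For strongly hyperbolic systems, we prove that the stable frames are exactly those whose time slices are space-like with respect to the acoustic cone. As an application, we obtain global existence and $t^{-3/4}$ decay around moving equilibria of first-order viscous hydrodynamics.
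\end{abstract}

\maketitle

\section{Introduction}

A dissipative theory is expected to bring a slightly disturbed medium back to equilibrium. In relativity, this expectation has to be tested once for every observer, because observers in relative motion prescribe their data on different hyperplanes. The tests can give different answers, as Hiscock and Lindblom found for the traditional theories of viscosity \cite{HL}.

Gavassino \cite{G22} traced the disagreement to violations of causality. He proposed that a dissipative theory which is stable in one frame is stable in all frames precisely when it is causal, and he supported this with two theorems. The first says that a compactly supported, subluminal perturbation which decays uniformly for one observer does so for all observers. The second, which extends a result of \cite{BDN}, says that a causal linear theory with a growing Fourier mode in one frame is unstable in every frame. He also gave a qualitative ``acoustic-cone'' argument to predict in which frames an acausal theory fails.

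The linear side of this picture is now well developed. The absence of growing modes in all frames is equivalent to the inequality $\operatorname{Im}\omega\le|\operatorname{Im}\mathbf k|$ \cite{HSSW,G23}. For local evolution equations, this is in turn equivalent to causality together with mode stability in one frame \cite{GDN,WP,HK}. More recent work bounds boosted relaxation spectra under an Onsager-type symmetry \cite{G26}, studies ultra-relativistic boosts \cite{RMS}, and relates covariantly stable linear models to dissipative currents \cite{Ser}.

However, mode stability does not imply nonlinear stability (see e.g.\ \cite{Patel}). Nonlinear stability has been proved for several classes of relativistic fluids \cite{KNOR,Sro,FS}, by verifying structural conditions on the equations. For first-order viscous hydrodynamics, Freist\"uhler and Sroczinski \cite{FS} did so for a fluid at rest. They announced an extension to moving fluids, but deferred the required analysis. To our knowledge, no general theorem transfers nonlinear stability from one frame to another.

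Here we prove such a theorem. It treats the stability established by the first observer as a black box, so it does not matter how that stability was obtained. We also prove that the decay exponent is shared by all observers, and we turn the acoustic-cone argument into a necessary and sufficient condition. Together, these results establish the criterion of \cite{G22} for the full nonlinear equations of strongly hyperbolic theories.

Section \ref{context} explains why the earlier arguments do not suffice. Section \ref{main} contains the main theorem, and section \ref{cone} determines the exact set of stable frames. Readers mainly interested in fluids can read Definition \ref{stable} and then go to section \ref{apps}.

We work in $3+1$ dimensional Minkowski space-time, with the speed of light equal to 1. Alice and Bob are inertial observers with a common origin and time coordinates $t_A$ and $t_B$. The positive constants $C$ and $c$ may change from line to line. They may depend on the theory and on the two observers, but never on the solution or on its lifetime.

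\section{Why a new argument is needed}\label{context}

\subsection{What localised perturbations leave out}

Theorem 1 of \cite{G22} holds for nonlinear equations, so one might expect it to settle the matter. However, it compares two descriptions of \textit{one} solution, which is assumed to exist globally and to decay for Alice. We need to know whether data that are small for Bob produce such a solution in the first place.

Suppose that Bob's data occupy a ball of radius $r$. To read them on one of Alice's slices, we must evolve them for a time of order $r$, during which local existence theory allows the norm to grow like $e^{Cr}$. The smallness threshold obtained in this way shrinks to zero as $r\to\infty$. For unbounded support the method gives nothing, since part of Bob's initial slice lies in the future of each of Alice's slices.

\subsection{Causality + Boundedness = Covariant boundedness?}

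This difficulty is real. Causality alone does not force two observers to agree on whether perturbations stay bounded.

\begin{proposition}\label{counter}
In Bob's coordinates, consider the causal, symmetric hyperbolic system
\begin{equation}\label{toy}
(\partial_t+\partial_x)u=0\,,\qquad (\partial_t-\partial_x)w=b(t)\,u\,,\qquad b(t)=\frac{t}{1+t^2}\,.
\end{equation}
If Alice moves along $x$ with any velocity $v\neq0$, the $L^2$ norm of $(u,w)$ on any of her slices is at most $M_v$ times its value on any earlier slice, where $M_v$ depends only on $v$. Nevertheless, there are $L^2$ data at $t=0$ whose $L^2$ norm on Bob's slices is unbounded for $t\ge 0$.
\end{proposition}

The proof is in Appendix \ref{appA}, which also gives a version that is invariant under space-time translations and has infinitely many components. The growth is at most logarithmic, so there is no conflict with the theorems of \cite{G22}. The example shows that a proof of nonlinear invariance must use more than the causal ordering of events.

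\section{Nonlinear causality-stability relations}\label{main}

After stating the definitions in subsection \ref{defs}, we proceed in four steps.
\begin{enumerate}
\item In subsection \ref{resp}, we extract from Alice's stability a linear response function that is square-integrable over space-time.
\item In subsection \ref{damp}, we use causality to show that short wavelengths are damped in Bob's frame, at the nonlinear level.
\item In subsection \ref{inv}, we combine these two facts to prove stability for Bob.
\item In subsection \ref{rates}, we transfer the decay exponent.
\end{enumerate}
Combining a damping estimate with Duhamel's formula is a standard strategy for dissipative systems \cite{Kaw,MZ}, and comparing a solution with one whose data are cut off on Alice's slice is an idea of \cite{G22}. The main new ingredient is step 2, where the damping estimate is deduced from the stability seen by another observer.

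\subsection{What we mean by stability}\label{defs}

Let $\psi(x)\in\RR^N$ be the deviation of the fields from a homogeneous stationary background. We assume that it obeys a quasilinear system of order $m\geq1$,
\begin{equation}\label{pde}
\sum_{|\alpha|=m}A_\alpha(D\psi)\,\partial^\alpha\psi=F(D\psi)\,,\qquad D\psi:=(\partial^\alpha\psi)_{|\alpha|\le m-1}\,,
\end{equation}
where the $N\times N$ matrices $A_\alpha$ and the vector $F$ are smooth near $0$, and $F(0)=0$. Relaxation-type theories have $m=1$, while first-order viscous hydrodynamics has $m=2$.

Fix an integer $s\ge m+2$. We measure the intensity of the perturbation by
\begin{equation}
\varphi_j:=\sum_{|\alpha|\le j}|\partial^\alpha\psi|^2\,,\qquad \varphi:=\varphi_s\,.
\end{equation}
The space-time derivatives are taken in one fixed inertial chart. A different chart changes $\varphi_j$ only by a bounded factor. Separating the linear part of \eqref{pde}, we have, for small $D\psi$,
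\begin{equation}\label{lin}
P(\partial)\psi=Q\,,\qquad P(\partial)=\sum_{|\alpha|\le m}P_\alpha\partial^\alpha\,,\qquad |Q|\le C\varphi_m\,,
\end{equation}
with constant matrices $P_\alpha$. The characteristic determinant of the background, evaluated on a covector $n$, is
\begin{equation}
\Delta(n):=\det\sum_{|\alpha|=m}P_\alpha n^\alpha\,.
\end{equation}

An observer with coordinates $(t,\mathbf x)$ has Cauchy data $\Psi=(\psi,\partial_t\psi,\dots,\partial_t^{m-1}\psi)$. For this observer we define
\begin{equation}
\|\Psi\|^2:=\sum_{j=0}^{m-1}\|\partial_t^j\psi\|^2_{H^{s-j}(\RR^3)}\,,\qquad
\varepsilon:=\|\Psi(0)\|+\|\Psi(0)\|_{L^1(\RR^3)}\,,\qquad
E(t):=\int\varphi(t,\mathbf x)\,d^3x\,.
\end{equation}
We call $\varepsilon$ the size of the data. A solution on the slab $0\le t\le T$ is required to have $\partial^\alpha\psi\in C([0,T];L^2)$ for $|\alpha|\le s$. By Sobolev embedding it is of class $C^m$, and $\varphi_m\le CE$ pointwise.

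\begin{definition}[local well-posedness]\label{wp}
The theory is locally well-posed for an observer if $\Delta(dt)\ne0$ and all data with sufficiently small $\|\Psi(0)\|$ have a unique solution on $0\le t\le1$, which obeys $E(t)\le C\|\Psi(0)\|^2$.
\end{definition}

Since $\|\Psi\|^2\le CE$, iteration gives, for every $\ell>0$, constants $C_\ell,\delta_\ell>0$ such that
\begin{equation}\label{short}
E(t)\le\delta_\ell\quad\Longrightarrow\quad E(t')\le C_\ell\,E(t)\quad\text{for } t\le t'\le t+\ell\,.
\end{equation}

\begin{definition}[stability]\label{stable}
The background is stable for an observer if the theory is locally well-posed for that observer, and all data of sufficiently small size $\varepsilon$ generate a solution for all $t\ge0$, with
\begin{equation}\label{stab}
\sup_{t\ge0}E(t)+\int_0^\infty E(t)\,dt\le C\varepsilon^2\,.
\end{equation}
\end{definition}

The first term in \eqref{stab} says that small perturbations stay small. The second expresses dissipation: by \eqref{short}, $E(t)\le C\int_{t-1}^tE\to0$, so $\psi\to0$ uniformly in space. Hydrodynamic modes are allowed, since diffusion in three dimensions gives $E\sim t^{-3/2}$. Indeed, \eqref{stab} is the estimate proved for viscous fluids at rest in \cite{Sro,FS}.

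\begin{definition}[causality]\label{causal}
Let $K$ be a closed convex cone with non-empty interior, such that $t_A>0$ and $t_B>0$ on $K\setminus\{0\}$. The theory is $K$-causal if the following holds for any two solutions $\psi,\psi^\star$, each defined on a slab of Alice or of Bob and with $\sup E$ below a fixed threshold. If both slabs contain the truncated cone $(p-K)\cap\{t_A\ge t_0\}$, and Alice's Cauchy data for $\psi$ and $\psi^\star$ agree on its base, then $\psi(p)=\psi^\star(p)$.
\end{definition}

Ordinary causality is the case in which $K$ is the future light-cone, and it serves all pairs of observers at once. Other cones will be useful in section \ref{cone}. By compactness of the unit sphere,
\begin{equation}\label{compare}
c\,t_A\le t_B\le C\,t_A\qquad\text{on }K\,.
\end{equation}

\subsection{A response function common to all observers}\label{resp}

For a scalar test function $\rho\in C_c^\infty(\RR^4)$, we define the matrix-valued response $g_\rho$ through its space-time Fourier transform,
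\begin{equation}\label{g}
\hat g_\rho(k):=\hat\rho(k)\,P(ik)^{-1}\qquad(k\in\RR^4)\,.
\end{equation}
If $\Delta\not\equiv0$, then $\det P(ik)$ is a non-zero polynomial, so \eqref{g} is defined almost everywhere. This formula does not refer to any observer.

\begin{lemma}\label{L1}
Suppose that the background is stable for an observer with time $t$. Then $g_\rho$ and all its derivatives belong to $L^2(\RR^4)$, and $g_\rho$ vanishes for $t<\min_{\supp\rho}t$. If this observer is Alice and the theory is $K$-causal, then $\supp g_\rho\subseteq\supp\rho+K$.
\end{lemma}

\begin{proof}
Let $A_*$ be the coefficient of $\partial_t^m$ in $P$. It is invertible because $\Delta(dt)\neq0$. Given $f\in C_c^\infty(\RR^3;\RR^N)$ and a small $\lambda>0$, let $\psi_\lambda$ be the solution with data $\lambda(0,\dots,0,A_*^{-1}f)$. Set $u_\lambda:=\Theta(t)\psi_\lambda/\lambda$, where $\Theta$ is the step function. In the sense of distributions,
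\begin{equation}
P(\partial)u_\lambda=\delta(t)f(\mathbf x)+\Theta(t)\,Q/\lambda\,.
\end{equation}
By \eqref{lin} and \eqref{stab}, the last term is $O(\lambda)$ in $L^1(\RR^4)$, while $\|u_\lambda\|_{L^2(\RR^4)}\le C(\|f\|_{H^s}+\|f\|_{L^1})$. Along a sequence $\lambda\to0$, the functions $u_\lambda$ therefore converge weakly to a limit $u[f]$. This limit obeys the same bound, vanishes for $t<0$, and solves $P(\partial)u[f]=\delta(t)f$.

The operator $P(\partial)$ is injective on $L^2(\RR^4)$, since $P(ik)$ is invertible almost everywhere. Hence $u[f]$ is unique, and linear in $f$. For each basis vector $e_i$ of $\RR^N$, the superposition
\begin{equation}\label{super}
\int u[\rho(t_0,\cdot)e_i](t-t_0,\mathbf x)\,dt_0
\end{equation}
lies in $L^2(\RR^4)$ and solves $P(\partial)u=\rho\,e_i$. It is therefore the $i$-th column of $g_\rho$, and it vanishes for $t<\min_{\supp\rho}t$. The derivatives are in $L^2$ because $\partial^\alpha g_\rho=g_{\partial^\alpha\rho}$.

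In the $K$-causal case, comparison with the zero solution shows that $u_\lambda$ vanishes outside $(\{0\}\times\supp f)+K$. This property passes to the weak limit, and \eqref{super} gives the last claim.
\end{proof}

\subsection{Short wavelengths are damped in every frame}\label{damp}

For the rest of section \ref{main}, we assume that the background is stable for Alice, and that the theory is $K$-causal and locally well-posed for Bob. Unless we say otherwise, $t$, $\mathbf x$, $\Psi$, $\varepsilon$ and $E$ now refer to Bob.

Linear theory alone cannot control $E$, because $Q$ contains derivatives of the highest order, so that Duhamel's formula loses regularity. We use Alice's nonlinear estimate instead. It bounds a four-dimensional integral of $\varphi$ by a three-dimensional one. If we apply it to a region of size $R$ and average over the initial slice, we gain a factor $1/R$. The price is a term of lower order, which comes from the $L^1$ norm.

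\begin{lemma}\label{L2}
There exist $\rho\in C_c^\infty(\RR^4)$, supported in $K$, and $\delta_*>0$ with the following property. For any $T$, every solution on the slab $S=\{0\le t\le T\}$ with $\sup E\le\delta_*$ satisfies, for $0\le t\le T$,
\begin{equation}\label{damping}
E(t)\le Ce^{-ct}E(0)+C\int_0^te^{-c(t-t')}H(t')\,dt'\,,\qquad
H(t):=\sum_{|\alpha|\le m-1}\int\big|(\partial^\alpha\rho)*(1_S\psi)\big|^2d^3x\,.
\end{equation}
Here $*$ denotes convolution in space-time, and $1_S\psi$ is $\psi$ extended by zero.
\end{lemma}

\begin{proof}
\textit{Geometry.} Let $\mathcal D$ be the unit cube $[0,1]^4$ in Bob's coordinates. Since $K$ has interior points, we can choose $q$ with $\mathcal D\subset q-K$. By \eqref{compare}, we can then choose $L$ so large that $t_A>-L$ on $\mathcal D$, and that the compact set
\begin{equation}
\mathcal U_0:=(q-K)\cap\{-L-1\le t_A\le-L\}
\end{equation}
lies in $\{t\le-2\}$. Fix an integer $n$ and a smooth function $\chi$ which equals 1 near $\mathcal U_0$ and is supported in
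\begin{equation}
\mathcal U:=\{-n\le t\le-1,\ |\mathbf x|\le n\}\,.
\end{equation}
We now dilate this configuration by a factor $R\ge1$ and translate it by a vector $p$ with $t(p)=jR$. Here $j\ge n+1$ is an integer with $(j+1)R\le T$, so that $p+R\mathcal D$ and $p+R\mathcal U$ lie in $S$. Until $R$ is fixed, all constants are independent of $R$.

\textit{A local estimate.} The function $\chi_p(x):=\chi((x-p)/R)$ has derivatives bounded uniformly in $R$. For $t_0-t_A(p)\in[-(L+1)R,-LR]$, let $\varepsilon_A(t_0)$ be the size of Alice's Cauchy data for $\chi_p\psi$ on the slice $t_A=t_0$. Since $\chi_p\psi\in H^s(\RR^4)$, for almost every $t_0$ we have
\begin{equation}
\varepsilon_A(t_0)^2\le C\int_{(p+R\mathcal U)\cap\{t_A=t_0\}}\big(\varphi+R^3\varphi_{m-1}\big)\,d^3x_A\,.
\end{equation}
The second term bounds the $L^1$ norm, by the Cauchy-Schwarz inequality. The parameter $t_0$ ranges over an interval of length $R$, so we can choose it such that
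\begin{equation}\label{pick}
\varepsilon_A(t_0)^2\le\frac CR\int_{p+R\mathcal U}\big(\varphi+R^3\varphi_{m-1}\big)\,d^4x\le CR^3\delta_*\,.
\end{equation}
We will take $\delta_*$ small, depending on $R$. Then these data generate a solution $\psi^\star$ on $\{t_A\ge t_0\}$, which obeys \eqref{stab} in Alice's frame.

Let $x\in p+R\mathcal D$. The base of the truncated cone $(x-K)\cap\{t_A\ge t_0\}$ lies in $p+R\mathcal U_0$, near which $\chi_p=1$. The truncated cone lies in $S$, because it is the convex hull of $x$ and of its base. By $K$-causality, $\psi=\psi^\star$ on $p+R\mathcal D$. The measure $d^4x$ is Lorentz-invariant, so \eqref{stab} and \eqref{pick} give
\begin{equation}\label{local}
\int_{p+R\mathcal D}\varphi\,d^4x\le\frac CR\int_{p+R\mathcal U}\big(\varphi+R^3\varphi_{m-1}\big)\,d^4x\,.
\end{equation}

\textit{Summing over Bob's slice.} We integrate \eqref{local} over the spatial position of $p$, keeping $t(p)=jR$. By Fubini's theorem, each side acquires a factor proportional to $R^3$. Cancelling it, we find
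\begin{equation}\label{Y}
Y_j:=\int_{jR}^{(j+1)R}E\,dt\le\frac CR\int_{(j-n)R}^{(j-1)R}dt\int\big(\varphi+R^3\varphi_{m-1}\big)\,d^3x\,.
\end{equation}

Choose $\rho\ge0$ with unit integral, supported in $K\cap\{|y|\le R^{-3/2}\}$, where $|y|$ is the Euclidean norm in Bob's coordinates. For $1\le t(x)\le T$ and $|\alpha|\le m-1$,
\begin{equation}
\partial^\alpha\psi(x)-(\partial^\alpha\rho)*(1_S\psi)(x)=\int d^4y\,\rho(y)\int_0^1 y^a\partial_a\partial^\alpha\psi(x-\theta y)\,d\theta\,.
\end{equation}
Minkowski's inequality then gives
\begin{equation}
\int_{(j-n)R}^{(j-1)R}dt\int\varphi_{m-1}\,d^3x\le\frac{C}{R^{3}}\int_{(j-n-1)R}^{(j-1)R}E\,dt+2\int_{(j-n)R}^{(j-1)R}H\,dt\,.
\end{equation}
Define $Y_j$ as in \eqref{Y} for all $j\geq0$, and set $Z_j:=\int_{jR}^{(j+1)R}H\,dt$. We have shown that
\begin{equation}\label{rec}
Y_j\le\frac{C_*}{R}\sum_{i=1}^{n+1}\big(Y_{j-i}+R^3Z_{j-i}\big)\qquad(j\ge n+1)\,,
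\end{equation}
where $C_*$ and $n$ do not depend on $R$.

\textit{Solving the recursion.} We now fix $R\ge\max(1,2^{n+3}C_*)$, and then $\rho$. We take $\delta_*$ small enough for the use of stability and $K$-causality above, and for \eqref{short} with $\ell=(n+2)R$. Let $J\geq0$ satisfy $(J+1)R\le T$. Multiplying \eqref{rec} by $2^j$ and summing, we get
\begin{equation}
\sum_{n<j\le J}2^jY_j\le\frac12\sum_{j=0}^J2^j\big(Y_j+R^3Z_j\big)\,.
\end{equation}
By \eqref{short}, $Y_j\le CE(0)$ for $j\le n$. Absorbing the remaining $Y_j$ into the left-hand side, we obtain
\begin{equation}
Y_J\le C\,2^{-J}E(0)+C\sum_{j=0}^J2^{j-J}Z_j\,.
\end{equation}
For $t\ge R$, take $J=\lfloor t/R\rfloor-1$. Then \eqref{short} gives $E(t)\le CY_J$, and \eqref{damping} follows with $c=(\ln2)/R$. For $t<R$, it follows directly from \eqref{short}.
\end{proof}

\subsection{Lorentz-invariance of nonlinear stability}\label{inv}

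It remains to control $H$. It involves only a smoothed field, so the loss of derivatives is now harmless. With $\rho$ as in Lemma \ref{L2}, define on Bob's slices
\begin{equation}
h(t):=\sum_{|\alpha|\le2m}\|\partial^\alpha g_\rho(t,\cdot)\|_{L^2(\RR^3)}\,.
\end{equation}
By Lemma \ref{L1}, $g_\rho$ is smooth and supported in $K$, so $h$ is continuous and vanishes for $t\le0$. Moreover, $\int h^2dt<\infty$, because the $L^2(\RR^4)$ norm does not depend on the slicing.

\begin{lemma}\label{L3}
Under the hypotheses of Lemma \ref{L2},
\begin{equation}\label{low}
H(t)^{1/2}\le C\varepsilon\,h(t)+C\int_0^th(t-t')E(t')\,dt'\,.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{g} implies $\sum_\alpha(\partial^\alpha g_\rho)P_\alpha=\rho\,\mathbb I$. For $x\in S$, we integrate $\int_Sg_\rho(x-y)P(\partial)\psi(y)\,d^4y$ by parts, which is allowed because both $g_\rho(x-\cdot)$ and $\psi$ are in $H^m(S)$. The boundary terms at $t(y)=T$ vanish, since $g_\rho$ and its derivatives vanish for $t\le0$. Hence
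\begin{equation}
\rho*(1_S\psi)(x)=\int_Sg_\rho(x-y)Q(y)\,d^4y+\sum_{|\alpha|\le m-1}\int\partial^\alpha g_\rho(t,\mathbf x-\mathbf y)\,M_\alpha\Psi(0,\mathbf y)\,d^3y\,,
\end{equation}
where the constant matrices $M_\alpha$ are determined by $P$. The same identity holds when $\rho$ is replaced by any of its derivatives. We now apply Young's inequality $L^2*L^1\subset L^2$ in space, and use $\|Q(t')\|_{L^1}\le CE(t')$.
\end{proof}

\begin{theorem}[Lorentz-invariance of nonlinear stability]\label{T1}
Suppose that the theory is $K$-causal and locally well-posed for Bob. If the background is stable for Alice, then it is stable for Bob.
\end{theorem}

\begin{proof}
Take data of small size $\varepsilon$ on Bob's slice $t=0$. As long as the solution exists, the function
\begin{equation}
X(T):=\sup_{0\le t\le T}E(t)+\int_0^TE(t)\,dt
\end{equation}
is continuous, and $X(0)\le C\varepsilon^2$. Suppose that $X(T)\le\delta_*$. Since $h\in L^2$, equation \eqref{low} and Young's inequality in time give $\int_0^TH\,dt\le C[\varepsilon^2+X(T)^2]$. Inserting this in \eqref{damping}, we find
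\begin{equation}
X(T)\le CE(0)+C\int_0^TH\,dt\le C_0\big[\varepsilon^2+X(T)^2\big]\,,
\end{equation}
where $C_0$ does not depend on $T$.

Decrease $\delta_*$ so that $C_0\delta_*\le1/2$, and so that Definition \ref{wp} applies whenever $E\le\delta_*$. Then $X(T)\le\delta_*$ implies $X(T)\le2C_0\varepsilon^2$. For small $\varepsilon$, both $X(0)$ and $2C_0\varepsilon^2$ are below $\delta_*/2$, so by continuity $X$ never reaches $\delta_*$. Local well-posedness then extends the solution in unit time steps to all $t\ge0$, and the bound $X\le2C_0\varepsilon^2$ is \eqref{stab}.
\end{proof}

In particular, if a causal theory is locally well-posed in all frames, then either all observers find the background nonlinearly stable or none does. Bob needs no more derivatives and no faster fall-off than Alice.

\subsection{Lorentz-invariance of the decay exponent}\label{rates}

\begin{theorem}[Lorentz-invariance of the decay exponent]\label{T2}
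Under the hypotheses of Theorem \ref{T1}, suppose that the background is stable for Alice, and that her solutions with data of small size $\varepsilon_A$ obey $\|\psi(t_A)\|_{L^2}\le C\varepsilon_A(1+t_A)^{-\beta}$ for some $\beta>1/2$. Then Bob's solutions with data of small size $\varepsilon$ obey
\begin{equation}
E(t)^{1/2}\le C\varepsilon\,(1+t)^{-\beta}\,.
\end{equation}
\end{theorem}

\begin{proof}
In the proof of Lemma \ref{L1} we now have
\begin{equation}
\int_{t_A\ge\tau}|u_\lambda|^2\,d^4x\le C(1+\tau)^{1-2\beta}\big(\|f\|_{H^s}+\|f\|_{L^1}\big)^2\qquad(\tau\ge0)\,.
\end{equation}
This decay passes to the weak limit and, through \eqref{super}, to every derivative of $g_\rho$. Since $g_\rho$ is supported in $K$, equation \eqref{compare} converts it into
\begin{equation}\label{tail}
\int_\tau^\infty h^2\,dt\le C(1+\tau)^{1-2\beta}\,.
\end{equation}

To remove the time average, we use an inequality of Borwein and Erd\'elyi \cite{BE}, in the following form. If $V$ is a translation-invariant space of analytic functions on $\RR$, of finite dimension $d$, then
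\begin{equation}\label{nik}
|f(t)|^2\le\frac d\ell\int_{t-\ell}^{t+\ell}|f|^2\qquad(f\in V,\ \ell>0)\,.
\end{equation}
Indeed, let $f_1,\dots,f_d$ be a basis of $V$ that is orthonormal in $L^2(0,\ell)$. At some $y\in[0,\ell]$ we have $\sum_i|f_i(y)|^2\le d/\ell$, so $|f(y)|^2\le(d/\ell)\int_0^\ell|f|^2$ for all $f\in V$. Translating $f$ gives \eqref{nik}.

For $t>1$ we have $P(\partial)\partial^\alpha g_\rho=0$. At each fixed wave-vector, the spatial Fourier transform of each column of $\partial^\alpha g_\rho$ therefore solves an ordinary differential system of order $m$ with constant coefficients. Its leading matrix is invertible, because $\Delta(dt)\ne0$. So each entry agrees, for $t>1$, with an element of a space $V$ as above, with $d\le mN$. We apply \eqref{nik} with $\ell=t/2$ and integrate over wave-vectors. Plancherel's theorem gives $h(t)^2\le(C/t)\int_{t/2}^\infty h^2$ for $t>2$. By \eqref{tail} and the continuity of $h$,
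\begin{equation}
h(t)\le C(1+t)^{-\beta}\qquad(t\ge0)\,.
\end{equation}

Now let $W(T):=\sup_{0\le t\le T}(1+t)^{2\beta}E(t)$ for the global solution of Theorem \ref{T1}. Splitting the integral at $t/2$ and using $2\beta>1$, we have
\begin{equation}
\int_0^t(1+t-t')^{-\beta}(1+t')^{-2\beta}\,dt'\le C(1+t)^{-\beta}\,.
\end{equation}
Thus \eqref{low} gives $H(t)\le C[\varepsilon^2+W(T)^2](1+t)^{-2\beta}$ for $t\le T$, and \eqref{damping} gives $W(T)\le C[\varepsilon^2+W(T)^2]$. The continuity argument of Theorem \ref{T1} yields $W\le C\varepsilon^2$.
\end{proof}

\section{The acoustic-cone criterion}\label{cone}

We now drop the assumption of causality, and ask exactly which observers agree with Alice. The acoustic-cone argument of \cite{G22} suggests that stability is lost when Bob's slices are tilted past a characteristic of the background. We say that Bob is \textit{admissible} if this does not happen, namely if
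\begin{equation}\label{adm}
\Delta\big((1-\theta)\,dt_A+\theta\,dt_B\big)\ne0\qquad\text{for all }\theta\in[0,1]\,.
\end{equation}
If the medium is isotropic for Alice, with largest characteristic speed $w$, and Bob moves with speed $v$, this condition reads $vw<1$.

The next theorem shows that admissibility is necessary. Once Lemma \ref{L1} is available, the proof follows classical arguments on hyperbolic polynomials \cite{Gar}.

\begin{theorem}[necessity]\label{T3}
If the background of \eqref{pde} is stable for both Alice and Bob, then Bob is admissible.
\end{theorem}

\begin{proof}
The cases $\theta=0,1$ are part of Definition \ref{wp}, so we may assume $dt_A\ne dt_B$. Complete $t_A,t_B$ to linear coordinates $(t_A,t_B,\mathbf y)$, with $\mathbf y\in\RR^2$.

Lemma \ref{L1} applies to both observers, and it concerns the \textit{same} function $g_\rho$. Hence $g_\rho$ and its derivatives are square-integrable and supported in a wedge $\{t_A\ge-a,\ t_B\ge-a\}$. Take the Fourier transform in $\mathbf y$. For almost every transverse covector $k_\perp$, the result is square-integrable on a quadrant. Its Laplace transform $\tilde g_\rho$ in $(t_A,t_B)$ therefore converges for $\operatorname{Re}z_1,\operatorname{Re}z_2>0$, and
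\begin{equation}\label{laplace}
P(\zeta)\,\tilde g_\rho(\zeta)=\tilde\rho(\zeta)\,\mathbb I\,,\qquad \zeta=z_1\,dt_A+z_2\,dt_B+ik_\perp\,.
\end{equation}
Both sides are continuous in $(z_1,z_2)$, so the exceptional null set of $k_\perp$ can be chosen independently of $(z_1,z_2)$.

Let $\rho$ run through a sequence of mollifiers shrinking to the origin, and fix a $k_\perp$ for which \eqref{laplace} holds for all of them. Since $\tilde\rho(\zeta)$ tends to a non-zero constant, we conclude that $\det P(\zeta)\ne0$ whenever $\operatorname{Re}z_1,\operatorname{Re}z_2>0$. As $\lambda\to+\infty$,
\begin{equation}
\lambda^{-mN}\det P(\lambda z_1\,dt_A+\lambda z_2\,dt_B+ik_\perp)\longrightarrow\Delta(z_1\,dt_A+z_2\,dt_B)
\end{equation}
locally uniformly. The limit is a non-zero polynomial, because $\Delta(dt_A)\ne0$. By Hurwitz's theorem, it has no zeros with $\operatorname{Re}z_1,\operatorname{Re}z_2>0$. Taking $(z_1,z_2)=(1-\theta,\theta)$ proves \eqref{adm}.
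\end{proof}

For the converse, we need a class of equations for which \eqref{adm} implies the hypotheses of Theorem \ref{T1}. Let $m\in\{1,2\}$, and solve \eqref{pde} for the highest time derivative in Alice's coordinates. For a unit vector $\boldsymbol\omega\in\RR^3$, define the matrix $\mathcal B(D\psi,\boldsymbol\omega)$ as follows, where the dots stand for functions of $D\psi$:
\begin{equation}\label{symbol}
\begin{aligned}
m=1:&\quad \partial_t\psi=B^j\partial_j\psi+\dots\,, & \mathcal B&=B^j\omega_j\,;\\
m=2:&\quad \partial_t^2\psi=B^j\partial_j\partial_t\psi+B^{jk}\partial_j\partial_k\psi+\dots\,, &\quad \mathcal B&=\begin{pmatrix}0&\mathbb I\\ B^{jk}\omega_j\omega_k&B^j\omega_j\end{pmatrix}.
\end{aligned}
\end{equation}
We call the theory \textit{strongly hyperbolic} for Alice if there is a positive definite Hermitian matrix $\mathcal S$, smooth in $\boldsymbol\omega$ and in small $D\psi$, such that $\mathcal S\mathcal B$ is Hermitian. For $m=2$ we also require $\mathcal B$ to be invertible, which means that no characteristic speed vanishes.

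\begin{theorem}[the stable frames]\label{T4}
Suppose that the theory is strongly hyperbolic for Alice, and that the background is stable for her. Then the background is stable for Bob if and only if Bob is admissible, and in that case Theorem \ref{T2} applies. In particular, it is stable for all observers if and only if its characteristics are causal, that is, $\Delta(n)\ne0$ for every time-like covector $n$.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{T3}. If Bob is admissible, known results on hyperbolic systems show that the theory is locally well-posed for him and $K$-causal for a suitable $K$ (see Appendix \ref{appB}). Theorems \ref{T1} and \ref{T2} then apply. For the last statement, note that the covectors in \eqref{adm} are time-like, and that every time-like covector is a multiple of $dt_B$ for some observer.
\end{proof}

When Bob is not admissible, the failure of Definition \ref{stable} may take the form of an ill-posed Cauchy problem.

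\section{Applications}\label{apps}

\begin{enumerate}
\item \textit{Viscous fluids in uniform motion.} Freist\"uhler and Sroczinski \cite{FS} study barotropic fluids with a general first-order dissipative stress tensor. Their class includes models of Freist\"uhler-Temple and of Bemfica-Disconzi-Noronha, and it has the form \eqref{pde} with $m=2$. Under the inequalities on the transport coefficients listed in their Theorem 1, they verify the hypotheses of \cite[Theorem 1.1]{Sro} for a fluid at rest. That theorem gives global solutions for small data, the estimate \eqref{stab} for every integer $s\ge4$, and $L^2$ decay with $\beta=3/4$.

Their condition (H$_B$) supplies the symmetrizer $\mathcal S$, up to a change of basis. Their conditions $\eta>0$ and $\nu\sigma>0$ (in their notation) make $B^{jk}\omega_j\omega_k$, and hence $\mathcal B$, invertible. So Theorem \ref{T4} applies, with Alice at rest in the fluid. Since the equations are Lorentz-covariant, Bob's problem is the Cauchy problem around a moving fluid. We conclude that \textit{in every causal model covered by \cite[Theorem 1]{FS}, all uniformly moving equilibria are nonlinearly stable, and small perturbations obey $E^{1/2}\le C\varepsilon(1+t)^{-3/4}$}. This proves, for integer $s$, global existence and decay in the case deferred in \cite{FS}, without any analysis of the boosted dissipativity conditions.

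\item \textit{Acausal viscous fluids.} The rest-frame result of \cite{FS} does not require causality. If the largest characteristic speed is $w>1$, Theorem \ref{T4} shows that an equilibrium moving with speed $v$ is nonlinearly stable for $v<1/w$, and is not stable for $v\ge1/w$. The threshold predicted in \cite{G22} is therefore exact for the nonlinear equations.

\item \textit{Relaxation-type theories.} When a theory has a suitable entropy current, one can build covariant Lyapunov functionals from it \cite{GAH}. Truncated moment equations need not have such a current. If they are strongly hyperbolic, with causal characteristics at equilibrium, Theorem \ref{T4} shows that any proof of \eqref{stab} in the rest frame is enough for all frames.
\end{enumerate}

\section{Conclusions}

We have shown that causality makes the nonlinear asymptotic stability of a homogeneous equilibrium independent of the observer. Two mechanisms are responsible. At long wavelengths, the evolution is governed by a response function whose space-time $L^2$ norm is Lorentz-invariant. At short wavelengths, causality lets Bob cover his solution with patches of Alice's solutions, and each patch is damped. This answers two natural questions, and leaves others open.

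\begin{itemize}
\item[1)] \textit{Must a nonlinear stability proof be repeated for a moving medium?} Not if the theory is causal and locally well-posed. Global existence, the bound \eqref{stab} and the decay exponent all carry over. The constants and the smallness threshold may depend on the velocity, and we make no claim of uniformity as $v\to1$.

\item[2)] \textit{Must causality hold away from equilibrium?} Not for this purpose, if the theory is strongly hyperbolic. Theorem \ref{T4} involves only the characteristics of the background. It applies even if these are luminal and small perturbations make them superluminal.

\item[3)] \textit{What is not covered?} Our theorems concern small perturbations of homogeneous backgrounds, with finitely many fields and unconstrained data. For large localised perturbations, Theorem 1 of \cite{G22} remains a complementary result. We also need $E$ to be integrable in time, which holds for diffusion in three spatial dimensions but not in one or two. Proposition \ref{counter} shows that boundedness without decay can be frame-dependent in a causal theory. Whether this can happen within the class \eqref{pde} is left open.
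\end{itemize}

\appendix

\section{Boundedness can depend on the observer}\label{appA}

We prove Proposition \ref{counter}. The transverse coordinates are spectators, and we omit them. With $\xi=t-x$ and $\eta=t+x$, system \eqref{toy} becomes
\begin{equation}
u=u(\xi)\,,\qquad \partial_\xi w=k(\xi+\eta)\,u(\xi)\,,\qquad k(r)=\frac{r}{4+r^2}\,.
\end{equation}

\textit{Bob's frame.} If $w=0$ at $t=0$, then at time $T$ we have $w(\eta)=\int_0^Tb(t)\,u(2t-\eta)\,dt$. Up to a reflection, this is a convolution with a non-negative kernel. Its operator norm on $L^2$ is therefore $\int_0^Tb\,dt=\frac12\ln(1+T^2)$, which diverges. By the uniform boundedness principle, some $u\in L^2$ gives an unbounded solution.

\textit{Alice's frame.} Her slices $t+vx=\text{const}$ are the lines $\xi=a-\kappa\eta$, with $a\in\RR$ and $\kappa=(1+v)/(1-v)\ne1$. Her length element is a constant multiple of $|d\xi|$ and of $|d\eta|$. The norm of $u$ is the same on all slices. Between the slices $a_1$ and $a_2$, the field $w$ changes by $(\mathcal T_{a_2}-\mathcal T_{a_1})u$, where
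\begin{equation}
\mathcal T_au(\eta):=\int_{-\infty}^{z}k(r)\,u(r-\eta)\,dr\,,\qquad z:=a+(1-\kappa)\eta\,.
\end{equation}
It suffices to bound $\mathcal T_a$ on $L^2$ uniformly in $a$. We have
\begin{equation}
|\mathcal T_au(\eta)|\le\sup_{\ell>0}\bigg|\int_{|r|<\ell}k(r)\,u(r-\eta)\,dr\bigg|+\int_{|r|\ge|z|}\frac{|u(r-\eta)|}{|r|}\,dr\,.
\end{equation}
The first term does not depend on $a$. The kernel $k$ has a bounded Fourier transform and obeys $|k|\le|r|^{-1}$ and $|k'|\le r^{-2}$. So this term is bounded on $L^2$, by the maximal theorem for Calder\'on-Zygmund operators \cite[Ch.~I, \S7]{Stein}.

In the second term, put $\xi=r-\eta$, and shift to $\eta'=\eta+a/(1-\kappa)$ and $\xi'=\xi-a/(1-\kappa)$. Then $r=\xi'+\eta'$ and $z=(1-\kappa)\eta'$, so $|r|\ge|z|$ implies $|\xi'|+|\eta'|\le C|r|$. The kernel is thus at most $C/(|\xi'|+|\eta'|)$, which is bounded on $L^2$ by Hilbert's inequality. The constant depends only on $v$. This completes the proof.

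\textit{A translation-invariant version.} Let $u$ and $w$ depend also on an internal variable $\mu\in\RR$, as in a kinetic equation, and include an integral over $\mu$ in the $L^2$ norm. In \eqref{toy}, replace $\partial_t$ by $\partial_t+\partial_\mu$ and $b(t)$ by $b(\mu)$. The new system is causal and invariant under space-time translations. On each set $\mu-t=\mu_0$ it reduces to a time translate of \eqref{toy}. Alice's bound holds with the same constant for every $\mu_0$, and so it holds for the whole system. For $\mu_0\in[0,1]$, Bob's amplification factor $\int_{\mu_0}^{\mu_0+T}b$ diverges uniformly. The two observers therefore still disagree.

\section{Local theory of strongly hyperbolic systems}\label{appB}

We show that, if the theory is strongly hyperbolic for Alice and Bob is admissible, then Definition \ref{wp} holds for Bob and Definition \ref{causal} holds for some $K$.

\subsection{First-order equations}

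Let $\Gamma$ be the connected component of $dt_A$ in the set of non-characteristic covectors. It is an open convex cone \cite{Gar}. We use three known facts about first-order systems with a smooth symmetrizer.
\begin{itemize}
\item[(a)] A smooth symmetrizer exists for every time direction in $\Gamma$ \cite[Theorem 1.6 of the arXiv version]{Met}. This is a statement about the symbol, in which the fields enter as parameters.
\item[(b)] In three spatial dimensions, the quasilinear Cauchy problem is locally well-posed in $H^r$ for $r>5/2$, with the usual energy estimate \cite[Ch.~5]{Tay}.
\item[(c)] Linear systems with Lipschitz principal coefficients and a symmetrizer that is Lipschitz in space-time have local uniqueness across surfaces with conormal in $\Gamma$, and the corresponding domains of dependence \cite{Met,JMR}.
\end{itemize}
Admissibility places $dt_B$ in the cone $\Gamma$ of the background. Facts (a) and (b) then give Definition \ref{wp} for Bob, with the time derivatives estimated from the equation.

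Next, choose a closed, convex, pointed cone $\Gamma'$ which contains $dt_A$ and $dt_B$ in its interior and satisfies $\Gamma'\setminus\{0\}\subset\Gamma$. By continuity, this inclusion persists for small $\psi$. The dual cone $K=\{x:\ n_ax^a\ge0\ \text{for all } n\in\Gamma'\}$ has non-empty interior, and $t_A,t_B>0$ on $K\setminus\{0\}$. The difference of two small solutions obeys a homogeneous linear system, with the principal part evaluated on one of them and with bounded lower-order coefficients. Fact (c) therefore gives $K$-causality.

\subsection{Second-order equations}

In Alice's coordinates, introduce $U=(\psi,\pi,\phi_j)$ and consider the first-order system
\begin{equation}\label{red}
\partial_t\psi=\pi\,,\qquad\partial_t\phi_j=\partial_j\pi\,,\qquad\partial_t\pi=B^j\partial_j\pi+B^{jk}\partial_j\phi_k+\dots\,,
\end{equation}
with all coefficients evaluated at $D\psi=U$. Every solution of \eqref{pde} gives a solution of \eqref{red}.

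For a unit vector $\boldsymbol\omega$, split $U$ into $y=(\omega_j\phi_j,\pi)$ and $z=(\psi,\phi_\perp)$, where $\phi_\perp$ is the part of $\phi$ transverse to $\boldsymbol\omega$. The principal symbol acts as $(y,z)\mapsto(\mathcal By+\mathcal Lz,0)$, with $\mathcal L$ smooth. In the variables $y'=y+\mathcal B^{-1}\mathcal Lz$ and $z$ it becomes $\operatorname{diag}(\mathcal B,0)$. Hence the quadratic form $y'^\dagger\mathcal Sy'+|z|^2$ is a smooth symmetrizer.

The characteristic determinant of \eqref{red} at the background is proportional to $(n_au_A^a)^{3N}\Delta(n)$, where $u_A^a$ is Alice's four-velocity. It does not vanish on the segment \eqref{adm}. So the first-order results apply to \eqref{red} with $r=s-1\ge3$. They give $K$-causality and uniqueness for \eqref{pde}.

For existence, compute $U=D\psi$ on $t_B=0$ from Bob's data, and solve \eqref{red}. On that slice, the one-form $d\psi-\pi\,dt_A-\phi_j\,dx_A^j$ vanishes on tangent vectors by construction. It vanishes on the transversal vector $u_A^a$ by the first equation in \eqref{red}. Thus $\phi_j=\partial_j\psi$ at $t_B=0$. The first two equations in \eqref{red} show that $\phi_j-\partial_j\psi$ is constant along the lines of fixed $\mathbf x_A$, all of which cross $t_B=0$. Therefore $\psi$ solves \eqref{pde} with Bob's data, and the $H^{s-1}$ estimate for $U$ gives the bound on $E$ required by Definition \ref{wp}.

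\begin{thebibliography}{99}
\bibitem{HL} W.~A.~Hiscock and L.~Lindblom, Phys. Rev. D \textbf{31}, 725 (1985).
\bibitem{G22} L.~Gavassino, \textit{Can we make sense of dissipation without causality?}, Phys. Rev. X \textbf{12}, 041001 (2022), arXiv:2111.05254.
\bibitem{BDN} F.~S.~Bemfica, M.~M.~Disconzi and J.~Noronha, Phys. Rev. X \textbf{12}, 021044 (2022).
\bibitem{HSSW} M.~P.~Heller, A.~Serantes, M.~Spali\'nski and B.~Withers, Phys. Rev. Lett. \textbf{130}, 261601 (2023).
\bibitem{G23} L.~Gavassino, Phys. Lett. B \textbf{840}, 137854 (2023).
\bibitem{GDN} L.~Gavassino, M.~M.~Disconzi and J.~Noronha, Phys. Rev. Lett. \textbf{132}, 162301 (2024).
\bibitem{WP} D.-L.~Wang and S.~Pu, \textit{Stability and causality criteria in linear mode analysis: stability means causality}, arXiv:2309.11708.
\bibitem{HK} R.~E.~Hoult and P.~Kovtun, \textit{Causality and classical dispersion relations}, arXiv:2309.11703.
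\bibitem{G26} L.~Gavassino, \textit{How Lorentz boosts reshape relaxation spectra}, arXiv:2601.03081.
\bibitem{RMS} S.~Roy, S.~Mitra and R.~Singh, arXiv:2605.12291.
\bibitem{Ser} A.~Serantes, \textit{Rigorous bounds on transport for hydrodynamic models}, arXiv:2612.02945.
\bibitem{Patel} T.~Patel, H.~V.~Hirvonen, F.~S.~Bemfica, M.~M.~Disconzi, J.~Noronha and J.-F.~Paquet, arXiv:2611.09582, Sec.~7.
\bibitem{KNOR} H.-O.~Kreiss, G.~B.~Nagy, O.~E.~Ortiz and O.~A.~Reula, \textit{Global existence and exponential decay for hyperbolic dissipative relativistic fluid theories}, arXiv:gr-qc/9702008.
\bibitem{Sro} M.~Sroczinski, \textit{Global existence and decay of small solutions for quasi-linear second-order uniformly dissipative hyperbolic-hyperbolic systems}, arXiv:2301.01685.
\bibitem{FS} H.~Freist\"uhler and M.~Sroczinski, \textit{Nonlinear stability of first-order relativistic viscous hydrodynamics}, arXiv:2406.00673.
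\bibitem{Kaw} S.~Kawashima, \textit{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, doctoral thesis, Kyoto University (1983).
\bibitem{MZ} C.~Mascia and K.~Zumbrun, SIAM J. Math. Anal. \textbf{37}, 889 (2005).
\bibitem{BE} P.~Borwein and T.~Erd\'elyi, \textit{Nikolskii-type inequalities for shift invariant function spaces}, Proc. Amer. Math. Soc. \textbf{134}, 3243 (2006).
\bibitem{Gar} L.~G{\aa}rding, Acta Math. \textbf{85}, 1 (1951).
\bibitem{GAH} L.~Gavassino, M.~Antonelli and B.~Haskell, Phys. Rev. Lett. \textbf{128}, 010606 (2022).
\bibitem{Stein} E.~M.~Stein, \textit{Harmonic Analysis} (Princeton University Press, 1993).
\bibitem{Met} G.~M\'etivier, \textit{$L^2$ well-posed Cauchy problems and symmetrizability of first order systems}, J. \'Ec. polytech. Math. \textbf{1}, 39 (2014), arXiv:1310.4760.
\bibitem{Tay} M.~E.~Taylor, \textit{Pseudodifferential Operators and Nonlinear PDE} (Birkh\"auser, 1991).
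\bibitem{JMR} J.-L.~Joly, G.~M\'etivier and J.~Rauch, J. Hyperbolic Differ. Equ. \textbf{2}, 713 (2005).
\end{thebibliography}

\end{document}
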